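# Light Scattering by Longitudinal Phonons in Molecular Supercooled Liquids: Separation of the Channels and Inversion of the Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brillouin line of a liquid of anisotropic molecules is the sum of a density channel, an orientational channel and their interference. We compute the spectrum for arbitrary polarisations and show that five scans at one scattering angle separate these channels exactly, in any isotropic, optically inactive liquid. Linear polarisers cannot do so. The density spectrum alone needs only two scans. Within generalised hydrodynamics, the separated spectra measure the non-acoustic scalar background and, when it vanishes, give the moduli and photoelastic coefficients in closed form. One more scan gives them in the general case. We also obtain a sharp bound on the dip of the polarised spectrum: at zero frequency, its depth cannot exceed one third of that of the Rytov dip.

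## I. INTRODUCTION

The doublet predicted by Brillouin [1] has long served to measure sound velocities in liquids and, since the work of Mountain [2], their structural relaxation. This use supposes that light detects a longitudinal phonon through the density alone. For anisotropic molecules the supposition fails, and its failure has been understood in three stages.

The first concerned the depolarised (VH) spectrum. A shear flow aligns the molecules, and this produces the central "Rytov dip" [3,4]. A longitudinal wave also contains shear, so a related effect was sought in the polarised (VV) spectrum [5].

The second stage was the introduction of memory in all the couplings [6,7]. For axially symmetric molecules, Pick, Franosch, Latz and Dreyfus [8], hereafter [I], wrote the dielectric fluctuation as $\delta\epsilon_{ij}=a\,\delta\rho\,\delta_{ij}+bQ_{ij}$, where $Q_{ij}$ is the orientational density. They obtained

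$$
I_{VV}=\frac{k_BT}{\omega}\,\mathrm{Im}\left\{-\frac{4\Lambda b^2}{3D}+\rho_m q^2P_L\left[a+\frac{2\Lambda b\,r}{3\rho_m}\right]^2\right\},\tag{1}
$$

and a similar formula for the HH geometry. Here

$$
\begin{gathered}
D=\omega_0^2+\omega\Gamma-\omega^2,\qquad r=\omega\mu/D,\qquad \eta_T=\eta_s-\Lambda Dr^2/\omega,\\
P_L^{-1}=\omega^2-q^2c^2-q^2\omega\left(\eta_b+\tfrac43\eta_T\right)/\rho_m .
\end{gathered}\tag{2}
$$

The four memory kernels are the bulk and shear viscosities $\eta_b,\eta_s$, the rotational friction $\Gamma$ and the rotation-translation coupling $\mu$. The constants are the mass density $\rho_m$, the relaxed sound velocity $c$, the libration frequency $\omega_0$ and a coupling constant $\Lambda$. (We drop the primes that $\Gamma$ and $\Lambda$ carry in [I].) The square in Eq. (1) generates three channels, proportional to $a^2$, $ab$ and $b^2$. A companion paper [9], hereafter [II], derived the model microscopically. Franosch, Fuchs and Latz [10] had obtained the VV, HH and VH spectra for any scattering mechanism, including heat diffusion.

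The third stage was experimental. Zhang *et al.* [11] subtracted the rotational background from the VV spectrum of salol and found a negative region, the "VV dip". They fitted it with Eq. (1), using parametrised kernels and taking the longitudinal viscosity proportional to the shear viscosity.

These analyses go from assumed kernels to spectra. The reverse path seemed closed, because [I] concluded that every geometry gives a combination of $I_{VV}$, $I_{HH}$ and $I_{VH}$, so that the three channels cannot be detected separately. That argument omits the interference between the VV and HH amplitudes, and the one between the VH and HV amplitudes. Keeping them, we obtain three results.

a) The channels can be separated at a single angle with no dynamical model. We determine how many scans this takes and which polarisations it requires.

b) The separated spectra can be inverted in closed form. For the model of [I] this gives all four kernels, together with a test of the model that contains no parameter.

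c) The VV dip obeys a sharp bound, valid for any scattering mechanism, which improves the bound of [II].

Several tools are borrowed. The classification of fluctuations by helicity is used in [7,9]. Perrin [12] counted the independent polarisation coefficients of an isotropic medium, and circular light is a classical means of separating tensor invariants in Raman and two-photon spectroscopy [13]. In transient-grating experiments, where the signal is linear in $\delta\epsilon_{ij}$, the probe polarisation is already known to separate density from orientation [14]. To our knowledge, results a)–c) for spontaneous scattering are new.

Section II treats the separation, Section III the inversion, and Section IV the line shape and the dips. Section V summarises the results and their limits.

## II. THE POLARISED BRILLOUIN SCATTERING PROBLEM

We consider single, quasi-elastic scattering by a classical liquid in equilibrium. The liquid is invariant under rotations, reflections and time reversal, and $\delta\epsilon_{ij}$ is a real symmetric field, even under time reversal. This Section assumes nothing else, except where stated.

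Take $z$ along the scattering vector $\mathbf q$ and $y$ normal to the scattering plane. Omitting the symbol $\delta$, write

$$
\epsilon_{xx}=\epsilon_s+\epsilon_n+\epsilon_d,\qquad \epsilon_{yy}=\epsilon_s+\epsilon_n-\epsilon_d,\qquad \epsilon_{zz}=\epsilon_s-2\epsilon_n .\tag{3}
$$

Thus $\epsilon_s$ is the scalar part and $\epsilon_n$ the uniaxial part. For any two components, define, per unit volume,

$$
\Phi_{ab}(t)=\langle\epsilon_a(\mathbf q,t)\,\epsilon_b(\mathbf q,0)^*\rangle,\qquad I_{ab}(\omega)=\int_0^\infty\Phi_{ab}(t)\cos\omega t\,dt .\tag{4}
$$

Inversion symmetry makes $\Phi_{ab}$ real. Time reversal and stationarity then make it even in $t$ and symmetric in $a,b$.

A rotation by $\phi$ about $z$ leaves $\epsilon_s$ and $\epsilon_n$ unchanged. It turns the pair $(\epsilon_{xz},\epsilon_{yz})$ by $\phi$ and the pair $(\epsilon_d,\epsilon_{xy})$ by $2\phi$. These three groups are therefore mutually uncorrelated. The two members of a rotating pair have the same autocorrelation, and the reflection $y\to-y$ cancels their cross-correlation.

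Five real spectra remain: $I_{ss}$, $I_{sn}$, $I_{nn}$, the spectrum $I_1$ of $\epsilon_{yz}$, and the spectrum $I_2$ of $\epsilon_{xy}$ or $\epsilon_d$. In the model of [I], $I_2$ is the depolarised backscattering spectrum. The $a^2$, $ab$ and $b^2$ channels of Eq. (1) are $I_{ss}$, $2I_{sn}$ and $I_{nn}-I_2/3$.

### A. Expressions for an arbitrary geometry

Let $\theta$ be the scattering angle, $C=\cos^2(\theta/2)$ and $S=\sin^2(\theta/2)$. The horizontal unit vectors of the two beams are $\mathbf H_i=(\sqrt S,0,-\sqrt C)$ and $\mathbf H_f=(\sqrt S,0,\sqrt C)$. Hence

$$
\epsilon_{VV}=\epsilon_s+\epsilon_n-\epsilon_d,\qquad \epsilon_{HH}=-\cos\theta\,\epsilon_s+(1+C)\epsilon_n+S\epsilon_d ,\tag{5}
$$

and the two crossed amplitudes are $\sqrt S\,\epsilon_{xy}\pm\sqrt C\,\epsilon_{yz}$.

Describe the polariser and the analyser by complex unit vectors $u,v$, with $\mathbf e_i=u_V\hat{\mathbf y}+u_H\mathbf H_i$ and $\mathbf e_f^*=v_V\hat{\mathbf y}+v_H\mathbf H_f$. Put $p_V=u_Vv_V$, $p_H=u_Hv_H$ and $p_\pm=u_Vv_H\pm u_Hv_V$. The detected amplitude is

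$$
\epsilon_{fi}=p_V\epsilon_{VV}+p_H\epsilon_{HH}+p_+\sqrt S\,\epsilon_{xy}+p_-\sqrt C\,\epsilon_{yz}.\tag{6}
$$

Its spectrum is therefore

$$
I_{fi}=|w_s|^2I_{ss}+2\,\mathrm{Re}(w_sw_n^*)\,I_{sn}+|w_n|^2I_{nn}+W_1I_1+W_2I_2,\tag{7}
$$

with

$$
\begin{aligned}
w_s&=p_V-p_H\cos\theta, & w_n&=p_V+(1+C)p_H,\\
W_1&=C|p_-|^2, & W_2&=|p_V-Sp_H|^2+S|p_+|^2 .
\end{aligned}\tag{8}
$$

We call the measurement of $I_{fi}$ for one choice of $(u,v)$ a scan.

### B. Separation of the channels

Let $0<\theta<\pi$. To the VV, HH and VH scans we add a diagonal scan $I_D$, with $u=v=(1,1)/\sqrt2$, and a circular scan $I_O$, with $u=v=(1,i)/\sqrt2$. Denote by $I_\times$ the cross spectrum of $\epsilon_{VV}$ and $\epsilon_{HH}$. Equation (6) gives

$$
I_{D},\,I_{O}=\tfrac14(I_{VV}+I_{HH})\pm\tfrac12I_\times+SI_2,\qquad I_{VH}=CI_1+SI_2 ,
$$

so that

$$
I_\times=I_D-I_O,\qquad I_2=\frac{2I_D+2I_O-I_{VV}-I_{HH}}{4S},\qquad I_1=\frac{I_{VH}-SI_2}{C}.\tag{9}
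$$

From Eq. (5),

$$
(1+C)\epsilon_{VV}-\epsilon_{HH}=3C\epsilon_s-2\epsilon_d,\qquad \cos\theta\,\epsilon_{VV}+\epsilon_{HH}=3C\epsilon_n-(1-3S)\epsilon_d .
$$

Correlating these two combinations with themselves and with each other, we find

$$
\begin{aligned}
9C^2I_{ss}&=(1+C)^2I_{VV}+I_{HH}-2(1+C)I_\times-4I_2,\\
9C^2I_{sn}&=(1+C)\cos\theta\,I_{VV}-I_{HH}+(1+S)I_\times-2(1-3S)I_2,\\
9C^2I_{nn}&=\cos^2\!\theta\,I_{VV}+I_{HH}+2\cos\theta\,I_\times-(1-3S)^2I_2 .
\end{aligned}\tag{10}
$$

*Five scans at any one angle $0<\theta<\pi$ thus give all five spectra, frequency by frequency.* Three remarks show that the requirements cannot be relaxed. They concern, like Eqs. (9) and (10), procedures that use no dynamical model.

a) Each scan is one linear form in five independent spectra, so four scans are not enough.

b) At $\theta=\pi$ one has $w_s=w_n$. Backscattering sees the longitudinal spectra only through $I_{ss}+2I_{sn}+I_{nn}$, whatever the polarisations.

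c) Linear polarisers are not enough. Equation (8) gives $2w_s+w_n=3(p_V+Sp_H)$, and hence

$$
\begin{aligned}
CW_2-SW_1-\tfrac C9|2w_s+w_n|^2&=CS\left[|p_+|^2-|p_-|^2-4\,\mathrm{Re}(p_Vp_H^*)\right]\\
&=8CS\,\mathrm{Im}(u_Vu_H^*)\,\mathrm{Im}(v_Vv_H^*).
\end{aligned}\tag{11}
$$

This vanishes when either beam is linearly polarised. No such scan changes if any multiple of $(4C/9,\,2C/9,\,C/9,\,S,\,-C)$ is added to $(I_{ss},I_{sn},I_{nn},I_1,I_2)$, although all three channels do change. At a single angle, no channel can be isolated unless some scan has both beams elliptically or circularly polarised.

### C. Results for the density spectrum

The scalar spectrum $I_{ss}$, which is the density spectrum in the model of [I], can be reached more directly. Take $u\propto(\zeta_1,1)$ and $v\propto(\zeta_2,1)$ with $\zeta_1\zeta_2=-(1+C)$. Then $w_n=0$, so both orientational channels of the longitudinal phonon disappear. With $N=(1+|\zeta_1|^2)(1+|\zeta_2|^2)$, Eq. (7) becomes

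$$
NI_{fi}=9C^2I_{ss}+C|\zeta_1-\zeta_2|^2I_1+\left(4+S|\zeta_1+\zeta_2|^2\right)I_2 .\tag{12}
$$

The choice $\zeta_1=\zeta_2=i\sqrt{1+C}$ removes the transverse phonon as well. Both beams are then elliptically polarised, with vertical and horizontal axes in the ratio $\sqrt{1+C}$. The corresponding spectrum $I_E$ obeys

$$
(2+C)^2I_E=9C^2I_{ss}+4(2-C^2)I_2 .\tag{13}
$$

At $90^\circ$ this reads $I_{ss}=(25I_E-28I_2)/9$. When $I_2$ is independent of $q$, as in Section III, it can be taken from backscattering. Equation (13) is then an exact replacement for the usual subtraction $I_{VV}-\frac43I_2$.

The second angle can be avoided. Put $L=(2-C^2)/C^2$ and $\ell=(\sqrt2+\sqrt{2-C^2})/C$, so that $\ell+\ell^{-1}=2\sqrt2/C$ and $\ell-\ell^{-1}=2\sqrt L$. Consider two scans:

- $I_{\rm a}$, with $\zeta_1=-\zeta_2=\sqrt{1+C}$, for which $N_{\rm a}=(2+C)^2$;
- $I_{\rm b}$, with $\zeta_1=i\ell\sqrt{1+C}$ and $\zeta_2=i\ell^{-1}\sqrt{1+C}$, for which $N_{\rm b}=N_{\rm a}+4(1+C)L$.

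The last two terms of Eq. (12) add up to $4[C(1+C)I_1+I_2]$ in the first scan, and to $L$ times this in the second. Therefore

$$
I_{ss}=\frac{LN_{\rm a}I_{\rm a}-N_{\rm b}I_{\rm b}}{18(1-C^2)},\tag{14}
$$

which is $(175I_{\rm a}-193I_{\rm b})/54$ at $90^\circ$.

*Two scans at one angle give the scalar spectrum exactly, and one scan never does.* Indeed, $w_n=0$ implies $w_s=-3Cp_H$ and $W_2\ge4|p_H|^2$, so $I_{ss}$ always comes with some $I_2$.

## III. THE INVERSE PROBLEM

### A. Expressions for the five spectra

We keep the conventions of [I]: fields vary as $e^{i\omega t}$, and response functions are analytic for $\mathrm{Im}\,\omega<0$. A prime and a double prime denote real and imaginary parts. A field $f_b$, coupled through the energy $-f_b\epsilon_b$, induces $\epsilon_a=-X_{ab}f_b$. The classical fluctuation-dissipation theorem gives

$$
I_{ab}=\frac{k_BT}{\omega}X_{ab}'',\qquad X_{ab}(\omega)=\frac{2}{\pi k_BT}\int_0^\infty\frac{\nu^2I_{ab}(\nu)}{\omega^2-\nu^2}\,d\nu\quad(\mathrm{Im}\,\omega<0).\tag{15}
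$$

The five complex functions $X_{ss},X_{sn},X_{nn},X_1,X_2$ are thus known from the five scans.

We now adopt the generalised hydrodynamics of [10], written as a linear response in the manner of Rytov [3]. Let $\gamma_{ij}$ be the strain, $\sigma_{ij}$ the stress, and $h_{ij}$ the field conjugate to $\epsilon_{ij}$. A tilde denotes a traceless part, and we put $\gamma=\gamma_{kk}=-\delta\rho/\rho_m$, $h=h_{kk}$ and $\sigma_s=\sigma_{kk}/3$. At wavelengths large compared with molecular lengths, isotropy and Onsager symmetry give

$$
\begin{aligned}
\tilde\sigma_{ij}&=2G\tilde\gamma_{ij}-2\beta\tilde h_{ij}, &\qquad \sigma_s&=K\gamma+Ah,\\
\tilde\epsilon_{ij}&=2\beta\tilde\gamma_{ij}-2Y\tilde h_{ij}, & \epsilon_s&=-A\gamma-Zh .
\end{aligned}\tag{16}
$$

Here $G$ and $K$ are the shear and bulk moduli, $\beta$ and $A$ are photoelastic coefficients, and $Y$ and $Z$ are the non-acoustic backgrounds.

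We assume that these six functions are analytic in the lower half-plane, bounded and continuous up to the real axis, and the transforms of real response kernels. Also $G(0)=\beta(0)=0$, while $Y$ and $Z$ vanish at infinity. The dissipated power cannot be negative, so for $\omega>0$

$$
\begin{pmatrix}G''&-\beta''\\-\beta''&Y''\end{pmatrix}\ge0,\qquad \begin{pmatrix}K''&A''\\A''&Z''\end{pmatrix}\ge0 .\tag{17}
$$

The functions $G,\beta,Y$ are independent of $q$, but we let $K,A,Z$ depend on it.

This freedom accounts for heat diffusion. With temperature included, a symmetric matrix $\mathcal N$ with $\mathcal N''\ge0$ gives $(\sigma_s,-\delta\mathcal S,-\epsilon_s)$ in terms of $(\gamma,\delta T,h)$, where $\mathcal S$ is the entropy density. The heat equation is $i\omega T\,\delta\mathcal S=-\lambda q^2\delta T$, with $\lambda'\ge0$. It states that the second row of $\mathcal N+\mathrm{diag}(0,i\lambda q^2/\omega T,0)$ annihilates $(\gamma,\delta T,h)$. The added term has a non-negative imaginary part. Eliminating $\delta T$ restricts the form $\mathbf x^\dagger(\cdot)\mathbf x$ of this matrix to those vectors, and leaves a symmetric $2\times2$ matrix which obeys Eq. (17).

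The model of [I] is the special case

$$
G=\omega\eta_T,\quad \beta=\Lambda br,\quad Y=-\frac{\Lambda b^2}{D},\quad K=\rho_mc^2+\omega\eta_b,\quad A=a\rho_m,\quad Z=0 .\tag{18}
$$

For it, Eq. (17) is equivalent to the Onsager conditions of [II], since both express the sign of the same dissipated power.

Define

$$
\xi=\rho_m\omega^2/q^2,\qquad M=K+\tfrac43G,\qquad \Pi_L=(\xi-M)^{-1},\qquad \Pi_T=(\xi-G)^{-1}.
$$

The fields $f_s,f_n$ correspond to $h=f_s$ and $\tilde h_{zz}=-f_n/3$. They drive a longitudinal wave, with $\tilde\gamma_{zz}=2\gamma/3$, and Eq. (16) gives

$$
\sigma_{zz}=M\gamma+Af_s+\tfrac23\beta f_n,\qquad \epsilon_n=-\tfrac23\beta\gamma-\tfrac13Yf_n .
$$

Momentum conservation reads $\sigma_{zz}=\xi\gamma$, so $\gamma=\Pi_L(Af_s+\frac23\beta f_n)$.

A field $f=2\tilde h_{yz}$ drives a transverse wave. Here $\sigma_{yz}=2\xi\gamma_{yz}$, so $2\gamma_{yz}=-\beta\Pi_Tf$. A field $\tilde h_{xy}$ exerts no force on the fluid. Collecting these responses,

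$$
\begin{gathered}
X_{ss}=Z+A^2\Pi_L,\qquad X_{sn}=\tfrac23A\beta\,\Pi_L,\qquad X_{nn}=\tfrac13Y+\tfrac49\beta^2\Pi_L,\\
X_1=Y+\beta^2\Pi_T,\qquad X_2=Y .
\end{gathered}\tag{19}
$$

This is the structure found in [10], resolved by helicity. Equations (7) and (19) give the spectrum for every pair of polarisations. With Eq. (18), the choice $p_V=1$ returns Eq. (1), and $p_H=1$ returns the HH formula of [I].

### B. Determination of the memory kernels

Suppose that neither $A$ nor $\beta$ vanishes identically; otherwise there is no interference to resolve. The quotients below are meromorphic functions in the lower half-plane. Equation (19) gives at once

$$
Y=X_2,\qquad Z=X_{ss}-\frac{X_{sn}^2}{X_{nn}-X_2/3}.\tag{20}
$$

Both backgrounds are therefore measurable at one wave vector, although $Z$ is hidden under the Brillouin line.

**1. The case $Z=0$.** By Eq. (17), $Z''=0$ forces $A''=0$ on the real axis. Schwarz reflection extends $A$ to a bounded entire function, so $A$ is a real constant and $\epsilon_s=A\,\delta\rho/\rho_m$. The converse is immediate. Thus *the density is the only scalar variable that scatters light if and only if*

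$$
X_{sn}^2=X_{ss}\left(X_{nn}-\tfrac13X_2\right).\tag{21}
$$

Since $M$ is bounded, $A^2$ is then the high-frequency limit of $\xi X_{ss}$. The remaining functions follow from Eq. (19):

$$
\begin{gathered}
A^2=\lim_{\omega\to\infty}\xi X_{ss},\qquad M=\xi-\frac{A^2}{X_{ss}},\qquad \beta=\frac{3A\,X_{sn}}{2X_{ss}},\\
G=\xi-\frac{\beta^2}{X_1-X_2},\qquad K=M-\tfrac43G .
\end{gathered}\tag{22}
$$

*When Eq. (21) holds, the spectra at one wave vector determine all six functions*, up to the unobservable common sign of $A$ and $\beta$. The moduli do not depend on the unit of intensity.

For the model of [I], inverting Eq. (18) gives

$$
\begin{gathered}
\Lambda b^2=\lim_{\omega\to\infty}\omega^2Y,\qquad D=-\frac{\Lambda b^2}{Y},\qquad \frac\mu b=-\frac{\beta}{\omega Y},\\
\omega\eta_s=G-\frac{\beta^2}{Y},\qquad \omega\eta_b=K-K(0).
\end{gathered}\tag{23}
$$

The function $D$ yields $\omega_0$ and $\Gamma$ through Eq. (2), and $K(0)=\rho_mc^2$. Only $\Lambda b^2$ and $\mu/b$ enter the spectra, because the normalisation of $Q_{ij}$ is arbitrary. The model is thus completely determined.

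**2. The case $Z\ne0$.** One wave vector may now be insufficient. For any function $g(\omega)$, Eq. (19) is unchanged by

$$
(A,\beta)\to(gA,g\beta),\qquad \xi-M\to g^2(\xi-M),\qquad \xi-G\to g^2(\xi-G).\tag{24}
$$

This ambiguity is compatible with all our assumptions. To see it, take $F=i\omega\tau/(1+i\omega\tau)$ and

$$
\begin{gathered}
G=G_1F,\qquad \beta=\beta_1F,\qquad Y=Y_1(F-1),\\
K=K_0+K_1F,\qquad A=A_0+A_1F,\qquad Z=Z_1(F-1),
\end{gathered}
$$

with constants for which both matrices in Eq. (17) are positive definite. Choose $g=1+\varepsilon(1+i\omega\tau)^{-2}$.

Each function then changes by a bounded rational function of $i\omega\tau$, with real coefficients of order $\varepsilon$ and its only pole at $\omega=i/\tau$. The imaginary part of this change is at most a constant times $\varepsilon\,\omega\tau/(1+\omega^2\tau^2)=\varepsilon F''$. Equation (17) therefore survives for small $\varepsilon$, and $G(0)=\beta(0)=0$ still holds. We have two admissible liquids with different moduli and identical spectra at the given $q$.

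A single VH scan at another wave vector $\bar q$, away from backscattering, removes the ambiguity. Since $X_2$ is already known, this scan gives $X_1(\bar q)$. Write $\bar\xi=\rho_m\omega^2/\bar q^2$. Because $(X_1-X_2)^{-1}=(\xi-G)/\beta^2$,

$$
\beta^2=\frac{\xi-\bar\xi}{[X_1(q)-X_2]^{-1}-[X_1(\bar q)-X_2]^{-1}} .\tag{25}
$$

This fixes the analytic function $\beta$ up to a global sign. Equation (19) then gives $G$ from $X_1$, $M$ from $X_{nn}$, and $A$ from $X_{sn}$. *Six scans therefore determine the six functions at wave vector $q$, for any scattering mechanism.*

Even without the sixth scan, a small $Z$ limits the error. For real $\omega>0$, Eq. (17) gives $A''^2\le Z''K''\le Z''M''\le Z''/|\Pi_L|$. Dividing by $|A|^2$,

$$
\sin^2(\arg A)\le\frac{Z''}{|X_{ss}-Z|}.\tag{26}
$$

The right-hand side is measured. It bounds the difference, $2\arg A$, between the phase of $X_{ss}-Z$ and that of the true phonon propagator.

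## IV. ANALYTICAL DISCUSSION

The preceding inversion uses the spectra at all frequencies, through Eq. (15). We now derive relations that involve a single real frequency $\omega>0$. We suppose $G''>0$ and $Y''>0$, and define

$$
R(\omega)=\frac{\beta''^2}{G''Y''},\qquad 0\le R\le1 .\tag{27}
$$

### A. Analysis of the line shape

Let $Z=0$, so that $A$ is a real constant. Put $\alpha=2\beta/3A$, and introduce the detuning $\delta=(\xi-M')/M''$. Then $\Pi_L''=1/[M''(1+\delta^2)]$ and $\Pi_L'=\delta\,\Pi_L''$. With $\kappa=\alpha'+\alpha''\delta$,

$$
\mathrm{Im}(\alpha\Pi_L)=\kappa\,\Pi_L'',\qquad \mathrm{Im}(\alpha^2\Pi_L)=\kappa^2\,\Pi_L''-\alpha''^2/M'' .
$$

Inserting these into Eq. (19), we obtain

$$
\frac{I_{sn}}{I_{ss}}=\kappa,\qquad \Delta\equiv\frac{I_2}{3}-I_{nn}+\frac{I_{sn}^2}{I_{ss}}=\frac{k_BT}{\omega}\frac{A^2\alpha''^2}{M''}=\frac{4G''}{3M''}\,\frac{R\,I_2}{3},\tag{28}
$$

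and therefore

$$
I_{VV}-\tfrac43I_2=(1+\kappa)^2I_{ss}-\Delta .\tag{29}
$$

Three consequences follow.

a) The combination $\Delta$ contains no phonon resonance, although $I_{ss}$, $I_{sn}$ and $I_{nn}$ all do. It satisfies $0\le\Delta\le I_2/3$, and it is independent of $q$ when heat diffusion is negligible. These properties can be tested on any frequency window.

b) The subtracted VV line is exactly of Fano form [15]: the density line times the square of a linear function of the detuning, minus $\Delta$. If $\alpha''>0$ and $\alpha'>-1$, the factor $(1+\kappa)^2$ raises the high-frequency side of the peak relative to the low-frequency side. This is the distortion found numerically in [I] for Debye kernels.

c) When $M$ is independent of $q$, it can be found without any dispersion integral. Measure at two wave vectors $q_1\ne q_2$ and at one frequency where $\beta''\ne0$. Equation (28) gives $\kappa_1-\kappa_2=(\alpha''/M'')(\xi_1-\xi_2)$ and $\Delta/I_{ss}=(\alpha''/M'')^2|\xi-M|^2$. Hence

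$$
|\xi_j-M|^2=\left(\frac{\xi_1-\xi_2}{\kappa_1-\kappa_2}\right)^2\left(\frac{\Delta}{I_{ss}}\right)_j,\qquad j=1,2 .\tag{30}
$$

These two circles have distinct centres on the real axis, so they meet at only one point with $M''>0$. This determines $M(\omega)$, and $\kappa_1,\kappa_2$ then determine $\alpha(\omega)$. Only ratios of intensities recorded at the same angle are used.

### B. Analysis of the depth of the dips

We return to arbitrary $Z$. For complex $B$ and $U$, put $y=B\Pi_L$. Since $(\xi-M)|y|^2=By^*$,

$$
M|y|^2+B(y+y^*)+U=\xi|y|^2+B^2\Pi_L+U .
$$

As $\xi$ is real, the imaginary part reads

$$
\mathrm{Im}(U+B^2\Pi_L)=M''|y|^2+2B''y'+U'' .\tag{31}
$$

For real $w_s,w_n$, the first three terms of Eq. (7) equal $k_BT/\omega$ times this quantity, with $B=w_sA+\frac23w_n\beta$ and $U=w_s^2Z+\frac13w_n^2Y$. The right-hand side of Eq. (31) then splits as

$$
\left[K''|y|^2+2w_sA''y'+w_s^2Z''\right]+\frac{G''}{3}\left|2y+\frac{w_n\beta''}{G''}\right|^2+\frac{w_n^2}{3}(1-R)Y'' .\tag{32}
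$$

The bracket is non-negative by Eq. (17), so the sum is at least its last term. For complex weights we add the results for their real and imaginary parts, the matrix $I_{ab}$ being real and symmetric.

The same identity, with $M\to G$, $B=\beta$ and $U=Y$, gives $I_1\ge(1-R)I_2$. Every spectrum therefore obeys

$$
I_{fi}\ge\left[W_2+(1-R)\left(W_1+\tfrac13|w_n|^2\right)\right]I_2 .\tag{33}
$$

In particular,

$$
\tfrac43I_2(\omega)-I_{VV}(q,\omega)\le\tfrac13R(\omega)\,I_2(\omega).\tag{34}
$$

The bound proved in [II] for the four-kernel model, $I_{VV}\ge I_2$, is what remains of Eq. (34) when $R$ is replaced by 1.

*Equation (34) is sharp for any given $G,\beta,Y$, at any given $q$ and $\omega$.* Take $Z=0$, a constant $K>0$, and the real constant

$$
A=\frac{\beta''}{2G''}\left(K+\tfrac43G'-\xi\right)-\tfrac23\beta' ,
$$

evaluated at that $q$ and $\omega$. Then $A+\frac23\beta=-(\beta''/2G'')(\xi-M)$, so $2y=-\beta''/G''$ and the first two terms of Eq. (32) vanish. In the model of [I], this is a liquid with $\eta_b=0$ and a suitable value of $a$.

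Finally, let $\omega\to0$ at fixed $q$. Suppose that $G=i\omega\eta+o(\omega)$ with $\eta>0$, that $\beta=i\omega\beta_0+o(\omega)$, and that $I_2(0)$ is finite and positive. Then $\beta^2\Pi_T=-i\omega\beta_0^2/\eta+o(\omega)$, whence $I_1(q,0)=[1-R(0)]I_2(0)$. So $R(0)$ is the relative depth of the Rytov dip, the classical coupling parameter [4,5], and Eq. (34) becomes

$$
\tfrac43I_2(0)-I_{VV}(q,0)\le\tfrac13\left[I_2(0)-I_1(q,0)\right].\tag{35}
$$

*The VV dip is at most one third as deep as the Rytov dip in $I_1$.* Equality holds for $Z=0$, constant $K$ and $A=\beta_0K/2\eta$. At $90^\circ$, Eq. (35) reads $I_{VV}\ge\frac23(I_{VH}+I_2)$, a relation between the three spectra that are usually recorded.

## V. SUMMARY AND FINAL REMARKS

Equations (7) and (19) extend the VV and HH formulas of [I] and [10] to all polarisations, and this extension is what allows them to be inverted. The three channels are given by Eq. (10), and the scalar spectrum alone by Eq. (13) or (14). Equation (21) tests the scattering mechanism assumed in [I]. Equations (22), (23) and (25) give the moduli and the kernels, and Eq. (34) bounds the VV dip. We close with three remarks.

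Firstly, the results rest on two levels of assumption. Equations (7)–(14) follow from symmetry alone. Being linear, they survive convolution with a polarisation-independent instrument function, and they also hold for the field correlation functions of photon-correlation spectroscopy. Sections III and IV require in addition the local constitutive equations (16), which exclude correlation lengths comparable with $1/q$.

Secondly, the test (21) is a real restriction. Collision-induced scalar scattering, or a direct dependence of $\epsilon_s$ on temperature, produces $Z\ne0$. Equation (20) then measures that contribution, and Eq. (25) still gives the moduli.

Finally, we have treated exact data and have not applied the formulas to measurements. The subtractions in Eq. (10) amplify noise as $C^{-2}$ near backscattering, and the inversions become ill-conditioned when the rotation-translation coupling is weak. Equations (20)–(26) need the full spectra, including the Rayleigh line, whereas Eqs. (10), (14) and (28)–(30) do not. A natural first application is salol at $90^\circ$, where one scan with the elliptical polarisations of Eq. (13) should remove the negative region observed in [11].
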